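\documentclass[preprint,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{MESOSCOPIC HYDRO-THERMODYNAMICS of PHONONS with the SMALLEST NUMBER of VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hydro-thermodynamics of phonons of arbitrary accuracy is derived from the linearized Peierls-Boltzmann equation, for a general bounded collision operator with a relaxation gap. It is a closed set of Maxwell-Cattaneo-like equations that reproduces all transport coefficients up to a given order $n$ in frequency and wavevector. Its error decreases exponentially with $n$ on every bounded range of these variables. The equations are causal, keep the conservation laws, and satisfy an $H$-theorem and the Onsager-Casimir relations.

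In $d$ dimensions they contain $O(n^{(d+1)/2})$ fields. It is shown that in the worst case no local linear theory can do with fewer, up to a constant factor, whereas every closure based on moments of the phonon distribution needs of the order of $n^{d+1}$. In three dimensions an error $\varepsilon$ thus requires $\ln^{2}(1/\varepsilon)$ fields instead of $\ln^{4}(1/\varepsilon)$. A criterion for the contraction of description follows. Gapless phonons are also covered, with a weakened entropy inequality.
\end{abstract}

\maketitle

\section{Introduction}

The removal of heat from present-day semiconductor devices involves lengths and times comparable with the free paths and lifetimes of the phonons. Fourier's law is then inadequate, and one looks for a hydrodynamics that approaches the accuracy of the kinetic equation with a moderate number of fields.

The first extension was that of Guyer and Krumhansl \cite{gk}. Equations of similarly low order are now available for general crystals \cite{sendra,vhe,dilucente}. Higher orders have been reached by adding moments of the distribution \cite{fryer,moham}. In the Mesoscopic Hydro-Thermodynamics (MHT) of Vasconcellos, de Castro, Silva and Luzzi \cite{mht}, these are the densities of quasi-particles and of energy and their fluxes of all ranks. That work treats the contraction of order one in detail, asks for the description with the fewest variables, and conjectures a criterion for truncation. It gives no estimate of the error.

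Moment systems of arbitrary order in the Knudsen number were later built for gases by Cai, Li, Lu and Wang \cite{cai}. They are related to the projection methods of model reduction \cite{benner}. Gavassino \cite{gav1,gav2} obtained a convergent derivative expansion for kinetic equations with a gap. Its truncations are in general acausal and need a further reformulation. Causal symmetric hyperbolic theories with prescribed modes at long wavelengths were studied in Ref.~\cite{gah}. To our knowledge, the number of fields needed for a given accuracy has not been determined.

Here we determine it up to a constant factor, and we construct equations that attain it. The number is the square root of the one required by any choice of moments. Two ingredients are borrowed. One is the Laguerre network of circuit theory \cite{lee}. The other is the splitting of variables into two groups, with which Boralevi \textit{et al.} \cite{boralevi} represent polynomials of degree $n$ in $D$ variables by matrices of optimal size $O(n^{D/2})$. Their matrices are subject to no condition of stability or causality. Economical passive realizations are known for lossless rational functions of two variables \cite{kummert}. Our task is to obtain the square-root count for a kinetic equation, in up to four variables, while keeping its entropy law, its speed of propagation and its gap.

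In \textbf{section II} the kinetic equation and its contracted descriptions are defined.

In \textbf{section III} the hydrodynamic equations are constructed, and their properties are collected in Result I.

In \textbf{section IV} the number of fields is shown to be optimal (Result II).

In \textbf{section V} we discuss the criterion for contraction and the case of gapless phonons.

\textbf{Section VI} closes the paper, and the estimates are proved in two \textbf{Appendices}.

\section{Kinetic Equation and Contracted Descriptions}

We write the phonon distribution as $\nu_{\mathbf q}=\nu^0_{\mathbf q}+\nu^0_{\mathbf q}(1+\nu^0_{\mathbf q})f_{\mathbf q}$, where $\nu^0_{\mathbf q}$ is the equilibrium one and $\mathbf q$ includes the branch. The deviations $f$ form a real Hilbert space $\mathcal H$ with weight $\nu^0_{\mathbf q}(1+\nu^0_{\mathbf q})$. In an unbounded medium the linearized Peierls-Boltzmann equation is
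\begin{equation}
\partial_t f+\mathbf V\cdot\nabla f=-Cf+\mathcal I .\label{pbe}
\end{equation}
Here $\mathbf V$ is multiplication by the group velocity $\mathbf v_{\mathbf q}$, $C$ is the collision operator and $\mathcal I$ is a source. The fields vary in $d=1$, $2$ or $3$ directions. We assume the following.

(H1) The velocities are bounded, $|\mathbf v_{\mathbf q}|\le c$.

(H2) $C$ is symmetric, its kernel $E_0$ has finite dimension, and $0<\gamma\le C\le\Lambda$ on the orthogonal complement of $E_0$.

(H3) The reversal $J:\mathbf q\to-\mathbf q$ satisfies $JCJ=C$ and $J\mathbf VJ=-\mathbf V$.

Normal, Umklapp and impurity collisions are all allowed. In Ref.~\cite{mht} the phonons relax to a bath, so that $C$ is multiplication by a rate $\Gamma_{\mathbf q}$ and $E_0=0$. The gap $\gamma$ is then the lowest rate. The case without a gap is taken up in section V.

The observed variables span a $J$-invariant subspace $E\subset\mathcal H$ of dimension $m$. It must contain the conserved quantities $E_0$ and their fluxes $V_jE_0$. For example, the MHT of order one has $E=\operatorname{span}\{1,\hslash\omega_{\mathbf q},\mathbf v_{\mathbf q},\hslash\omega_{\mathbf q}\mathbf v_{\mathbf q}\}$. We call $P$ and $P_0$ the projectors on $E$ and $E_0$, and put $Q=1-P$ and $P_1=P-P_0$. Sources and initial states lie in $E$.

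Let $s$ be the Laplace variable, $\bk=i\mathbf k$ the symbol of $\nabla$, and $z=(s,\bk)$. Eliminating $Qf$ from Eq.~(\ref{pbe}) gives the exact equation $K(z)u=\mathcal I$ for $u=Pf$, with
\begin{align}
K(z)&=s+P(C+\bk\cdot\mathbf V)P-\Sigma(z),\label{K}\\
\Sigma(z)&=\sum_{\mu,\nu=0}^{d}\kappa_\mu\kappa_\nu\,W_\mu^{T}(s+C_Q+\bk\cdot\mathbf V_Q)^{-1}W_\nu .\label{Sigma}
\end{align}
We have set $\kappa_0=1$, $W_0=QCP$ and $W_j=QV_jP$. A subscript denotes compression to a subspace, as in $C_Q=QCQ$. All $W_\mu$ vanish on $E_0$. Moreover $C_Q\ge\gamma$, so $K$ is analytic for $\Rea s+\gamma>c|\Rea\bk|$.

The Taylor coefficients of $K$ at $z=0$ are the \textit{transport coefficients}. When $E$ consists of the energy and its flux, orders zero and one give a Maxwell-Cattaneo equation, and order two contains the Guyer-Krumhansl terms. Frequency and wavevector are independent variables here, which demands more than the Chapman-Enskog expansion does.

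A \textit{local description with $N$ fields} is a system
\begin{equation}
A_0\,\partial_tU+\mathbf A\cdot\nabla U+BU=\mathcal I,\qquad U\in E\oplus\mathbb R^{N-m},\label{local}
\end{equation}
with arbitrary constant real matrices. Parabolic and higher-order equations are included, by counting derivatives as fields. Eliminating the last $N-m$ fields, where their block is invertible, gives a matrix $K_N(z)$ on $E$. The description is \textit{accurate to order $n$} if $K_N$ is defined at $z=0$ and $K_N-K=O(|z|^{n+1})$. It has \textit{error $\varepsilon$} on the window of size $\Omega_0$ if
\begin{equation}
\|K_N-K\|\le\varepsilon\gamma\quad\text{for }\Rea s\ge0,\ \ \mathbf k\text{ real},\ \ |s|+c|\mathbf k|\le\Omega_0 .\label{window}
\end{equation}

A \textit{moment contraction} is the orthogonal projection of Eq.~(\ref{pbe}) on an $N$-dimensional subspace $\mathcal M\supset E$ of $\mathcal H$. The subspace is arbitrary and may depend on $C$. Near equilibrium this is Grad's closure. It is also the linearized maximum-entropy closure of Ref.~\cite{mht}.

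\section{Phonon Hydro-Thermodynamics Accurate to Order $n$}

We fix $0<\delta<1$, use units with $\gamma=c=1$, and put $\gamma'=(1-\delta/2)\gamma$. The order $n$ is large. In this section and in Appendix A, the constants in $O(\cdot)$ depend only on $d$, $\delta$, $m$ and $\Lambda$.

We start from a coarse moment contraction. What it misses is then supplied by weakly coupled auxiliary fields, which are not moments of $f$.

\subsection{The Coarse Contraction}

Let $Z_{j\beta}$ be the coefficient of $t^j\bx^\beta$ in $(tC_Q+\bx\cdot\mathbf V_Q)^{j+|\beta|}$, where $\beta$ is a multi-index. Let $F\subset Q\mathcal H$ be spanned by the vectors $Z_{j\beta}W_\mu u$ with $u\in E$, $0\le\mu\le d$ and
\begin{equation}
j\le j_*=\lceil6\Lambda n^{1/16}\rceil,\qquad|\beta|\le b=\lceil6n^{9/16}\rceil .
\end{equation}
This space is $J$-invariant, and
\begin{equation}
\dim F\le(d+1)m(j_*+1)(b+1)^d=O(n^{(9d+1)/16})=o(n^{(d+1)/2}).\label{dimF}
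\end{equation}
The moment contraction on $E\oplus F$ gives Eqs.~(\ref{K}) and (\ref{Sigma}) with $C_F,\mathbf V_F$ in place of $C_Q,\mathbf V_Q$. We call the results $K_F$ and $\Sigma_F$, so that $K=K_F-(\Sigma-\Sigma_F)$.

\subsection{Expansion of the Remainder}

Choose finitely many $d$-simplices in the velocity ball of radius $1+\delta$, whose interiors cover the closed unit ball. The choice depends only on $d$ and $\delta$. For the simplex $i$, with vertices $\mathbf c_{i0},\dots,\mathbf c_{id}$, define
\begin{equation}
p_{ij}=s+\bk\cdot\mathbf c_{ij},\qquad\zeta_{ij}=\frac{p_{ij}}{p_{ij}+2\gamma'},\qquad\Pi_i=\prod_{j=0}^d(1-\zeta_{ij}).
\end{equation}
If $d=2$, we include in $\Pi_i$ a second factor $1-\zeta_{i0}$. In \textbf{Appendix A} it is proved that, near $z=0$ and also for $\Rea s\ge0$ and $\mathbf k$ real,
\begin{equation}
\Sigma-\Sigma_F=\sum_i\Pi_i\sum_{\alpha\in\mathbb N^{d+1}}X_{i\alpha}\,\zeta_{i0}^{\alpha_0}\cdots\zeta_{id}^{\alpha_d}.\label{expansion}
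\end{equation}
The $X_{i\alpha}=P_1X_{i\alpha}P_1$ are real matrices, and
\begin{align}
\|X_{i\alpha}\|&=O\big((1+|\alpha|)^{8}\big)&&\text{for all }\alpha,\label{Xall}\\
\|X_{i\alpha}\|&=O(n^{-11})&&\text{for }|\alpha|\le n.\label{Xsmall}
\end{align}
Equation (\ref{Xsmall}) is the central estimate. Moments of rank little more than $\sqrt n$ already make all coefficients up to order $n$ very small. The reason is that a Laguerre polynomial of degree $n$ oscillates only about $\sqrt n$ times in one relaxation time.

Let $\Delta(z)$ be the part of Eq.~(\ref{expansion}) with $|\alpha|\le n$. Since $\zeta_{ij}=O(|z|)$, we have
\begin{equation}
\Sigma-\Sigma_F-\Delta=O(|z|^{n+1}).\label{match}
\end{equation}
Now let $\Rea s\ge0$ and $\mathbf k$ be real. Then $\Rea p_{ij}\ge0$, so that $|\Pi_i|\le1$ and $|\zeta_{ij}|\le\vartheta$, where
\begin{equation}
\vartheta=\frac{\Omega}{\sqrt{\Omega^2+4\gamma'^2}},\qquad\Omega=|s|+(1+\delta)c|\mathbf k| .\label{theta}
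\end{equation}
There are at most $(1+l)^3$ multi-indices with $|\alpha|=l$. Hence Eq.~(\ref{Xall}) gives
\begin{equation}
\|\Sigma-\Sigma_F-\Delta\|=O\Big(\sum_{l>n}(1+l)^{11}\vartheta^l\Big)=O\Big(\frac{n^{11}\vartheta^{n+1}}{(1-\vartheta)^{12}}\Big).\label{tail}
\end{equation}

\subsection{The Auxiliary Fields}

We now produce $\Delta/2$ with local equations. Fix a simplex and drop its index. A \textit{line of type $j$}, driven by a field $y$, consists of $n+1$ fields obeying
\begin{equation}
(\partial_t+\mathbf c_j\cdot\nabla)w_a+2\gamma'\sum_{a'\le a}w_{a'}=\eta\,y,\qquad a=0,\dots,n,\label{line}
\end{equation}
with $\eta=n^{-2}$. Subtracting consecutive equations gives $w_a=\zeta_jw_{a-1}$, and therefore
\begin{equation}
w_a=\frac{\eta}{2\gamma'}(1-\zeta_j)\,\zeta_j^a\,y .\label{linesol}
\end{equation}
The relaxation terms of a line are dissipative, since
\begin{equation}
2\gamma'\sum_a\sum_{a'\le a}w_aw_{a'}=\gamma'\sum_aw_a^2+\gamma'\Big(\sum_aw_a\Big)^2 .\label{linediss}
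\end{equation}

For each component of $P_1u$, in an orthonormal basis, we form two \textit{trees} of lines. Each has a root line driven by that component. The fields of the last generation are called leaves.

For $d=1$, the first tree is one line of type 0, and the second is one line of type 1.

For $d=3$, the first tree has a root of type 0, each of whose fields drives a line of type 1. The second is formed in the same way with types 2 and 3.

For $d=2$, let $h=\lceil\sqrt{n+1}\,\rceil$. Both trees have a root of type 0. In the first, the fields $w_0,\dots,w_{h-1}$ drive lines of type 1. In the second, the fields $w_0,w_h,w_{2h},\dots$ drive lines of type 2.

In all cases a tree has $O(n^{(d+1)/2})$ fields. By Eq.~(\ref{linesol}), each function $\Pi\,\zeta^\alpha$ with $|\alpha|\le n$ equals $(2\gamma'/\eta)^{g}$ times the product of the responses of two leaves, one from each tree. Here $g=2$ for $d=1$, and $g=4$ otherwise.

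Next we reverse the second tree. If its equations are $L_2(z)w=\mathsf b\,y$, we replace them by $L_2(z)^Tw=\varphi$, and we add $\mathsf b^Tw$ as a source in the equation for $y$. The transport terms are diagonal, so they are unchanged, and Eq.~(\ref{linediss}) still holds. A unit source $\varphi$ at a leaf now delivers to $y$ the response that this leaf had before the reversal.

Finally we let the leaves of the first trees drive those of the reversed trees. The coefficient joining the pair of leaves that belongs to $\alpha$ is the corresponding entry of the matrix
\begin{equation}
\tfrac12\,(2\gamma'/\eta)^{g}X_{\alpha},\qquad|\alpha|\le n .\label{bridge}
\end{equation}
All other pairs are uncoupled. In this way $O(n^{d+1})$ coefficients are carried by the couplings between two groups of $O(n^{(d+1)/2})$ fields.

Collecting all simplices, we have a system $(s+B_a+\bk\cdot\mathbf A_a)w=Ru$, with diagonal $\mathbf A_a$, which returns a source $R'^{\,T}w$ to the equation for $u$. By construction,
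\begin{equation}
R'^{\,T}(s+B_a+\bk\cdot\mathbf A_a)^{-1}R=\tfrac12\Delta(z).
\end{equation}
The matrices $R$ and $R'$ vanish on $E_0$, and we extend them by zero on $F$.

\subsection{The Hydrodynamic Equations and Their Properties}

To obtain reciprocity we add a mirror image of the auxiliary system. The complete equations are Eq.~(\ref{local}) with $A_0=1$ and
\begin{equation}
\mathbf A=\begin{pmatrix}\mathbf V_{E\oplus F}&0&0\\0&\mathbf A_a&0\\0&0&-\mathbf A_a\end{pmatrix},\qquad
B=\begin{pmatrix}C_{E\oplus F}&-R'^{\,T}&-JR^T\\-R&B_a&0\\-R'J&0&B_a^T\end{pmatrix}.\label{system}
\end{equation}

\textit{Causality and conservation.} The matrices $A_j$ are symmetric, and the characteristic speeds are at most $1+\delta$. For $u\in E_0$ we have $Bu=B^Tu=0$ and $A_ju=V_ju$. The conservation laws are therefore those of the kinetic equation.

\textit{Reciprocity.} Let $\mathcal J$ act as $J$ on $E\oplus F$ and exchange the two auxiliary blocks. Inspection of Eq.~(\ref{system}) gives $\mathcal J\mathbf A\mathcal J=-\mathbf A$ and $\mathcal JB\mathcal J=B^T$.

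\textit{Entropy.} The second-order deviation of the entropy density is proportional to $-|U|^2/2$. Without sources,
\begin{equation}
\partial_t\tfrac12|U|^2+\nabla\cdot\tfrac12(U\cdot\mathbf AU)=-U\cdot BU .
\end{equation}
We split $B$ into a block-diagonal part and the couplings. The first consists of $C_{E\oplus F}$ and the relaxation terms of the separate lines. By (H2) and Eq.~(\ref{linediss}), its quadratic form is at least $\gamma'|U-P_0U|^2$.

The couplings do not involve $E_0$. They comprise $O(n^2)$ entries of size $O(\eta)$, and $O(n^4)$ entries of the form (\ref{bridge}). The latter have size $O(n^{8}n^{-11})$ by Eq.~(\ref{Xsmall}). The Frobenius norm of all the couplings is thus $O(1/n)$, which is less than $\delta/2$ for large $n$. Hence $U\cdot BU\ge(1-\delta)|U-P_0U|^2$.

\textit{Accuracy.} Eliminating all fields except $u$ gives
\begin{equation}
K_N(s,\bk)=K_F(s,\bk)-\tfrac12\Delta(s,\bk)-\tfrac12J\Delta(s,-\bk)^TJ .
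\end{equation}
By (H2) and (H3), both $\Sigma$ and $\Sigma_F$ are invariant under $\Sigma(s,\bk)\mapsto J\Sigma(s,-\bk)^TJ$. So $K_N-K$ is the average of $\Sigma-\Sigma_F-\Delta$ and its image under this operation. It therefore obeys Eqs.~(\ref{match}) and (\ref{tail}).

Counting the trees, using Eq.~(\ref{dimF}) and restoring the units, we have proved the following.

\medskip
\noindent\textbf{Result I.} \textit{Assume (H1)--(H3) and let $0<\delta<1$. There are a constant $a_1$, depending only on $d$ and $\delta$, and constants $n_0$ and $a_2\ge1$, depending only on $d$, $\delta$, $m$ and $\Lambda/\gamma$, with the following property. For every $n\ge n_0$, the system (\ref{system}) has}
\begin{equation}
N\le a_1\,m\,n^{(d+1)/2}
\end{equation}
\textit{fields, and:}

\textit{(i) it is symmetric hyperbolic, with speeds at most $(1+\delta)c$;}

\textit{(ii) it has the conservation laws of Eq.~(\ref{pbe}) and satisfies the Onsager-Casimir relations;}

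\textit{(iii) its entropy production obeys $U\cdot BU\ge(1-\delta)\gamma|U-P_0U|^2$;}

\textit{(iv) it is accurate to order $n$;}

\textit{(v) for all $\Rea s\ge0$ and all real $\mathbf k$, with $\vartheta<1$ given by Eq.~(\ref{theta}),}
\begin{equation}
\|K_N-K\|\le a_2\,\gamma\,\frac{n^{11}\vartheta^{n+1}}{(1-\vartheta)^{12}} .\label{error}
\end{equation}

The bound carries over to the response of the observed fields. Indeed $K_N^{-1}-K^{-1}=K_N^{-1}(K-K_N)K^{-1}$, and both inverses have norm at most $1/\Rea s$.

On a fixed window (\ref{window}), however large, $\vartheta$ stays away from 1. An error $\varepsilon$ is then reached with $n=O(\ln(1/\varepsilon))$, that is, with $O(\ln^{(d+1)/2}(1/\varepsilon))$ fields.

\section{The Smallest Number of Variables}

Result I cannot be improved by more than a constant factor. This is true already for the model of Ref.~\cite{mht}, and even if causality and the $H$-theorem are given up.

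Fix the temperature and a dispersion law. We only require a point of the zone near which $\omega_{\mathbf q}$ is smooth and positive, and at which $\mathbf q\mapsto\mathbf v_{\mathbf q}\in\mathbb R^d$ has rank $d$. Fix also a space $E$ containing $\hslash\omega_{\mathbf q}$, and a window $\Omega_0>0$. We take $C=\Gamma_{\mathbf q}$, and call the rates \textit{admissible} if they are smooth, even, and lie between $\gamma$ and $2\gamma$. The constants of Result I are the same for all admissible rates. In \textbf{Appendix B} we prove the following.

\medskip
\noindent\textbf{Result II.} \textit{There is a constant $a_3>0$ such that, for all large $n$ and all small $\varepsilon$, each of the following statements holds for some admissible rates.}

\textit{(a) Every local description accurate to order $n$ has $N\ge a_3\,n^{(d+1)/2}$.}

\textit{(b) Every local description with error $\varepsilon$ has $N\ge a_3\ln^{(d+1)/2}(1/\varepsilon)$.}

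\textit{(c) Every moment contraction accurate to order $n$ has $N\ge\binom{\lfloor n/2\rfloor+d+1}{d+1}$.}

\textit{(d) Every moment contraction with error $\varepsilon$ has $N\ge a_3\ln^{d+1}(1/\varepsilon)$.}
\medskip

Statements (a) and (b) hold because $N$ fields offer only $(d+2)N^2$ parameters. Statements (c) and (d) hold because the error of a projection is a square, so that no cancellation is possible. The worst-case orders of growth are compared in Table 1. For an error $\varepsilon$, one replaces $n$ by $\ln(1/\varepsilon)$.

\begin{center}
\textbf{Table 1 - Number of fields for accuracy to order $n$}\\[4pt]
\begin{tabular}{|l|c|c|c|}\hline\hline
\textit{Description}&$d=1$&$d=2$&$d=3$\\\hline
Any moment contraction (at least)&$n^2$&$n^3$&$n^4$\\\hline
Any local description (at least)&$n$&$n^{3/2}$&$n^2$\\\hline
Equation (\ref{system}) (at most)&$n$&$n^{3/2}$&$n^2$\\\hline
\end{tabular}
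\end{center}

\section{Criterion for Contraction and Gapless Phonons}

\subsection{The Frontier Wavelength}

It was conjectured in Ref.~\cite{mht} that the fluxes of rank above $r$ can be dropped for wavelengths with $\lambda^2>v^2\theta_r\theta_{r+1}$, the $\theta$'s being Maxwell times. No condition of this kind can guarantee agreement with the kinetic equation, because the two families of fluxes are in general inaccurate even at $\lambda=\infty$.

To see this, take the Debye model with a rate $\Gamma(\omega)$. The contraction of order $r$ is the projection on $\{1,\omega\}$ times the spherical harmonics of degree at most $r$. At $z=0$ different harmonics do not mix. For every $r\ge1$, the response to the source $\omega v_x$ therefore lies in the span of $v_x$ and $\omega v_x$. The exact response is $\omega v_x/\Gamma(\omega)$.

By the usual variational principle \cite{ziman}, written out in Eq.~(\ref{square}), the thermal conductivity is then underestimated by an amount independent of $r$. This amount vanishes only if $\omega/\Gamma(\omega)$ is an affine function of $\omega$. It does not vanish, for instance, when $\Gamma-\gamma$ is a positive multiple of $\omega^2$.

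For the system (\ref{system}) there is a rigorous criterion. If $n\ln(1/\vartheta)\ge1$, then $1-\vartheta\ge1/(2n)$. It follows from Eq.~(\ref{error}) that $\|K_N-K\|\le\varepsilon\gamma$, with $\varepsilon\le1$, whenever
\begin{equation}
\frac n2\ln\Big(1+\frac{4\gamma'^2}{\Omega^2}\Big)\ge\ln\frac{2^{12}a_2n^{23}}{\varepsilon}.
\end{equation}
For steady motion, fixed $\varepsilon$ and large $n$, this holds for all wavelengths above a frontier
\begin{equation}
\lambda_n^2=O\Big(\frac{c^2}{\gamma^2}\,\frac{\ln n}{n}\Big).
\end{equation}
The frontier thus has the conjectured form of a squared velocity times a squared time, multiplied by a factor that tends to zero with the order.

\subsection{Phonons without a Gap}

In an ideal infinite crystal the rates vanish at the zone centre, and transport coefficients of high order need not exist at $z=0$. Suppose only that $0\le C\le\Lambda$, with a kernel of finite dimension, and let $1/\sigma$ be the duration of the observation.

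The operator $C'=C+\sigma(1-P_0)$ has the gap $\sigma$. We apply Result I to it, obtain $\mathbf A$ and $B'$, and set $B=B'-\sigma(1-P_0)$. Then
\begin{equation}
K(s,\bk)=K'(s-\sigma,\bk)+\sigma P_0,
\end{equation}
and the same relation holds for $K_N$.

The bound on $N$ and properties (i) and (ii) are unchanged. Property (iv) holds at $s=\sigma$, $\bk=0$. Property (v) holds for $\Rea s\ge\sigma$, with $\gamma$ replaced by $\sigma$ and $s$ by $s-\sigma$. Property (iii) is weakened to
\begin{equation}
U\cdot BU\ge-\delta\sigma|U|^2 .
\end{equation}
During the observation $\int|U|^2$ can therefore grow by at most the factor $e^{2\delta}$, where $\delta$ is as small as we wish. We have not proved an exact $H$-theorem with this number of fields in the gapless case.

\section{Concluding Remarks}

We have derived closed hyperbolic equations for phonons that converge exponentially to the Peierls-Boltzmann response on every bounded range of frequencies and wavevectors. They keep the conservation laws and reciprocity exactly, and they keep the speed of propagation and the relaxation gap to any prescribed tolerance. Their number of fields has the smallest order of growth possible for a local theory. It is the square root of what is needed by any hierarchy of moments.

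The gain comes from fields that are not moments of the distribution. Their couplings have an antisymmetric part, which joins variables of opposite time parity and produces no entropy. Whether the same count can be reached with a symmetric $B$ remains open.

The results are asymptotic. The constants have not been optimized, $n_0$ is large, and no advantage over moment methods is claimed at low orders. Nonlinear effects, boundaries and the coupling to elastic deformation have not been considered.

\appendix

\section{Laguerre Expansion of the Remainder}

We prove Eqs.~(\ref{expansion}), (\ref{Xall}) and (\ref{Xsmall}). The units are $\gamma=c=1$, so that $\Lambda\ge1$ and $\|W_\mu\|\le\Lambda$.

\subsection{Error of the Coarse Contraction}

For $t\ge0$ and $\bx\in\mathbb C^d$, let $S(t,\bx)=\exp(-tC_Q-i\bx\cdot\mathbf V_Q)$. Let $S_F$ be its analogue on $F$, and put
\begin{equation}
D^{\mu\nu}(t,\bx)=W_\mu^T\,[S(t,\bx)-S_F(t,\bx)]\,W_\nu .
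\end{equation}
The Hermitian part of each exponent is at most $-t+|\Ima\bx|$. Hence
\begin{equation}
\|D^{\mu\nu}(t,\bx)\|\le2\Lambda^2e^{-t+|\Ima\bx|}.\label{Dbound}
\end{equation}
The Dyson series in $tC_Q$ and $tC_F$ gives $D^{\mu\nu}=\sum_jt^jD_j(\bx)$, where the $D_j$ are entire and
\[
\|D_j(\bx)\|\le2\Lambda^2\,\Lambda^je^{|\Ima\bx|}/j!\,.
\]

The Taylor coefficients of $S$ are multiples of the $Z_{j\beta}$. These obey $Z_{j\beta}=C_QZ_{j-1,\beta}+\sum_lV_{Q,l}Z_{j,\beta-e_l}$, where $e_l$ is the $l$-th unit multi-index and terms with a negative index are zero. By induction and the definition of $F$, the vector $Z_{j\beta}W_\nu u$ coincides with its analogue on $F$ for $j\le j_*$ and $|\beta|\le b$. Thus $D_j$ vanishes to order $b+1$ at $\bx=0$ when $j\le j_*$.

We apply Schwarz's lemma on the complex line through a real $\bx$, in the disc of radius $b+1$. For $j\le j_*$ and $|\bx|\le b+1$ it gives
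\[
\|D_j(\bx)\|\le2\Lambda^2\,\frac{\Lambda^j}{j!}\Big(\frac{e|\bx|}{b+1}\Big)^{b+1}.
\]
Put $T=n^{1/16}$ and $\Xi=n^{9/16}$. For $j>j_*$ we have $(\Lambda T)^j/j!\le(e/6)^j\le2^{-j}$. Therefore, for $t\le T$ and real $\bx$ with $|\bx|\le\Xi$,
\begin{equation}
\|D^{\mu\nu}(t,\bx)\|\le2\Lambda^2\big(e^{\Lambda T}2^{-b}+2^{-j_*}\big)=O(e^{-4T}).\label{Dsmall}
\end{equation}

\subsection{Decomposition over the Simplices}

By Eq.~(\ref{Dbound}) and the Paley-Wiener-Schwartz theorem \cite{hormander}, we can write
\[
D^{\mu\nu}(t,\bx)=\langle g_t^{\mu\nu},e^{-i\bx\cdot\mathbf y}\rangle,
\]
where $g_t^{\mu\nu}$ is a matrix-valued distribution supported in $|\mathbf y|\le1$. It is real, because the operators are real. For a test function $\psi(\mathbf y)=\int\hat\psi(\bx)e^{-i\bx\cdot\mathbf y}d\bx$ we have $\langle g^{\mu\nu}_t,\psi\rangle=\int\hat\psi\,D^{\mu\nu}d\bx$.

Take smooth real functions $\chi_i$, each supported in the interior of its simplex, whose sum is 1 near the closed unit ball. Writing the resolvents as Laplace integrals, we obtain
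\begin{equation}
\Sigma-\Sigma_F=\sum_i\sum_{\mu,\nu}\kappa_\mu\kappa_\nu\int_0^\infty\big\langle g_t^{\mu\nu},\chi_i(\mathbf y)\,e^{-t(s+\bk\cdot\mathbf y)}\big\rangle\,dt .\label{split}
\end{equation}
We fix $i$ and drop it. Let $\lambda_j(\mathbf y)$ be the barycentric coordinates of the simplex. They sum to 1, they are bounded below by a positive constant on the support of $\chi$, and $s+\bk\cdot\mathbf y=\sum_j\lambda_jp_j$.

The generating function of the Laguerre polynomials $L_a$ reads
\[
e^{-p\tau}=(1-\zeta)\sum_{a\ge0}\zeta^aL_a(2\gamma'\tau),\qquad\zeta=\frac{p}{p+2\gamma'},\quad|\zeta|<1 .
\]
The integral in Eq.~(\ref{split}) is therefore $\prod_j(1-\zeta_j)\sum_\alpha I^{\mu\nu}_\alpha\zeta^\alpha$, with
\begin{equation}
I^{\mu\nu}_\alpha=\int_0^\infty dt\int d\bx\;\hat\psi_{t\alpha}(\bx)D^{\mu\nu}(t,\bx),\qquad
\psi_{t\alpha}=\chi\prod_{j=0}^dL_{\alpha_j}(2\gamma't\lambda_j).\label{Ialpha}
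\end{equation}
The bounds below justify the interchange of sum and integrals when all $|\zeta_j|<1$.

\subsection{Bounds on the Coefficients}

For $x\ge0$ one has $|L_a(x)|\le e^{x/2}$ \cite{szego}. With $\mathcal D=x\,d/dx$, the recurrence relation and the differential equation of $L_a$ are
\[
\mathcal DL_a=a(L_a-L_{a-1}),\qquad\mathcal D^2L_a=x\,\mathcal DL_a-ax\,L_a .
\]
Give $x$ the weight 1 and $ax$ the weight 2. By induction, $\mathcal D^rL_a$ is a combination of $L_a$ and $\mathcal DL_a$ whose coefficients are polynomials in $x$ and $ax$, of weights at most $r$ and $r-1$ respectively. Hence
\[
|\mathcal D^rL_a(x)|\le C_r(1+a)(1+x+\sqrt{ax})^re^{x/2}.
\]

Let $l\ge|\alpha|$ and $Y=1+t+\sqrt{lt}$. Since the $\lambda_j$ are bounded below and sum to 1, the derivatives of $\psi_{t\alpha}$ of order $r$ are at most $C_r(1+l)^{d+1}Y^re^{\gamma't}$. Its support is fixed, so for every $r$
\begin{equation}
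|\hat\psi_{t\alpha}(\bx)|\le C_r(1+l)^{d+1}e^{\gamma't}(1+|\bx|/Y)^{-r}.\label{psihat}
\end{equation}
Taking $l=|\alpha|$ and $r=d+1$, and using Eq.~(\ref{Dbound}), we find
\begin{equation}
\|I_\alpha^{\mu\nu}\|=O\Big((1+l)^{d+1}\int_0^\infty Y^de^{-\delta t/2}dt\Big)=O\big((1+|\alpha|)^{3d/2+1}\big).\label{Iall}
\end{equation}

For $|\alpha|\le n$ we take $l=n$ and divide the integral (\ref{Ialpha}) into three regions.

(1) For $t>T$, Eqs.~(\ref{Dbound}) and (\ref{psihat}) give a fixed power of $n$ times $e^{-\delta T/4}$.

(2) For $t\le T$ and $|\bx|\le\Xi$, Eqs.~(\ref{Dsmall}) and (\ref{psihat}) give a fixed power of $n$ times $e^{-3T}$.

(3) For $t\le T$ and $|\bx|>\Xi$, we have $Y\le3n^{17/32}$ and so $Y/\Xi\le3n^{-1/32}$. Equations (\ref{Dbound}) and (\ref{psihat}) give a fixed power of $n$ times $C_rn^{-(r-d)/32}$, where $r$ is arbitrary.

Choosing $r$ large enough, we conclude that
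\begin{equation}
\|I^{\mu\nu}_\alpha\|=O(n^{-14})\qquad\text{for }|\alpha|\le n.\label{Ismall}
\end{equation}

It remains to multiply by $\kappa_\mu\kappa_\nu$, and for $d=2$ also by $(1-\zeta_0)^{-1}$. The vertices are affinely independent, so each $\kappa_l$ with $l\ge1$ is a fixed linear combination of the $p_j=2\gamma'\sum_{a\ge1}\zeta_j^a$. Thus $X_\alpha$ is a real linear combination of the $I^{\mu\nu}_{\alpha'}$ with $\alpha'\le\alpha$. The sum of the moduli of its coefficients is $O((1+|\alpha|)^2)$ for $d=1,3$, and $O((1+|\alpha|)^3)$ for $d=2$.

Equations (\ref{Xall}) and (\ref{Xsmall}) now follow from Eqs.~(\ref{Iall}) and (\ref{Ismall}). Finally $X_\alpha=P_1X_\alpha P_1$, because the $W_\mu$ vanish on $E_0$.

\section{Lower Bounds on the Number of Fields}

Again $\gamma=c=1$. The letter $M$ denotes large positive constants, which may change from line to line and depend only on the data fixed in section IV.

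Let $e$ be the unit vector along $\hslash\omega_{\mathbf q}$, and put $\theta_{\mathbf q}=1/\Gamma_{\mathbf q}\in[\tfrac12,1]$. We use only the response of the energy,
\begin{equation}
G(z)=e\cdot K^{-1}e=\int\frac{\theta_{\mathbf q}\,d\pi(\mathbf q)}{1+\theta_{\mathbf q}(s+\bk\cdot\mathbf v_{\mathbf q})},
\end{equation}
where $\pi$ is the normalized heat-capacity measure. For a local description the corresponding quantity is $G_N=e\cdot(sA_0+\bk\cdot\mathbf A+B)^{-1}e$.

Accuracy to order $n$ implies that $B$ is invertible and $G_N-G=O(|z|^{n+1})$. On the window $\|K^{-1}\|\le1$, so an error $\varepsilon\le\frac12$ implies $|G_N|\le2$ and $|G_N-G|\le2\varepsilon$ there.

\subsection{A Family of Rates}

By the rank condition there is a patch $\mathcal O$ of the zone, disjoint from $-\mathcal O$, on which $\pi$ gives the velocity a density $w(\mathbf v)\ge w_0>0$ on a cube $\mathcal Q$. We may take $\mathbf v(\mathcal O)=\mathcal Q$.

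Let $\phi(\theta,\mathbf v)$ be a polynomial with $|\phi|\le w_0$ on $[\frac12,1]\times\mathcal Q$ and with $\int_{1/2}^1\phi\,d\theta=0$. Consider the \textit{mixture} in which, at each $\mathbf q\in\mathcal O$ and at $-\mathbf q$, the time $\theta$ is distributed with density $2+\phi(\theta,\mathbf v_{\mathbf q})/w(\mathbf v_{\mathbf q})$. Elsewhere $\theta=1$. Its response is
\begin{equation}
G_\phi=G_0+\sum_\pm\iint\frac{\theta\,\phi(\theta,\mathbf v)\,d\theta\,d\mathbf v}{1+\theta(s\pm\bk\cdot\mathbf v)}.
\end{equation}

Every mixture is a limit of admissible rates. To see this, divide $\mathcal O$ into small cells, and in each cell assign the values of $\theta$ in the prescribed proportions. Extend the result evenly, and approximate it in measure by a smooth even function with values in $[\frac12,1]$. The joint law of $(\theta,\mathbf v)$ then converges weakly. Hence $G\to G_\phi$ uniformly on compact subsets of $\Rea s+1>|\Rea\bk|$, and the Taylor coefficients converge too.

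For an integer $l$, let $\mathcal P_l$ be the space of combinations of the monomials $\theta^{j+1}\mathbf v^\beta$, with $l\le j\le2l$, $|\beta|\le l$ and $|\beta|$ even, whose integral over $\theta$ vanishes. There is one constraint for each $\beta$, so
\begin{equation}
\dim\mathcal P_l\ge l^{d+1}/M .\label{dimP}
\end{equation}

For $|\beta|$ even and $|\beta|\le j$, the coefficient of $s^{j-|\beta|}\bk^\beta$ in $G_\phi-G_0$ is a nonzero integer times $\iint\phi\,\theta^{j+1}\mathbf v^\beta$. For $\phi\in\mathcal P_l$, the integral $\iint\phi^2$ is the combination of these integrals formed with the coefficients of $\phi$.

For polynomials of degree $O(l)$ on a fixed box, the supremum norm, the $L^2$ norm and the sum of the moduli of the coefficients are equivalent within factors $e^{Ml}$. This follows by expansion in Legendre polynomials. By linearity we obtain, for $\phi,\phi'\in\mathcal P_l$,
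\begin{equation}
\max\big|\text{Taylor coefficients of }G_\phi-G_{\phi'}\text{ of order}\le2l\big|\ge e^{-Ml}\|\phi-\phi'\|_\infty .\label{inject}
\end{equation}

We also use the two-constants theorem \cite{ransford}, applied to one variable at a time, in the following form.

\textit{Let $\Phi$ be analytic, with scalar or Hilbert-space values, and bounded by $H$ in the polydisc $|s|,|\kappa_j|<\frac18$. Suppose $\|\Phi\|\le H\epsilon$, with $\epsilon\le1$, on a fixed product of segments starting at the origin. Then $\|\Phi\|\le H\epsilon^{\varrho}$ in the polydisc of radius $\frac1{16}$, for a fixed $\varrho\in(0,1)$. In particular, the Taylor coefficients of order $j$ are at most $16^jH\epsilon^\varrho$.}

We take two such products: $\mathcal R=\{0\le s,k_j\le r_0\}$ with $\bk=i\mathbf k$, and $\mathcal R'=\{0\le s,\kappa_j\le r_0\}$. Here $r_0<\frac1{16}$ is small enough that $\mathcal R$ lies in the window.

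\subsection{Arbitrary Local Descriptions}

\textit{Proof of (a).} Take $l=\lfloor n/2\rfloor$. By Eq.~(\ref{inject}), the Taylor coefficients of the mixtures up to order $n$ fill a set of dimension $\dim\mathcal P_l$.

Those of $G_N$ are rational functions of the $p=(d+2)N^2$ matrix entries. They form a semialgebraic set, whose closure has dimension at most $p$ \cite{bcr}. Descriptions with fewer fields are included by adding decoupled ones.

If $p<\dim\mathcal P_l$, some mixture lies outside this closure, and so do all admissible rates close enough to it. Statement (a) follows from Eq.~(\ref{dimP}).

\textit{Proof of (b).} In the larger polydisc $|G_\phi-G_{\phi'}|\le M\|\phi-\phi'\|_\infty$. Equation (\ref{inject}) and the two-constants theorem then give, with a fixed constant $M_1$,
\[
\sup_{\mathcal R}|G_\phi-G_{\phi'}|\ge e^{-M_1l}\|\phi-\phi'\|_\infty .
\]
Let $l$ be the largest integer with $w_0e^{-(M_1+1)l}\ge10\varepsilon$. It is comparable to $\ln(1/\varepsilon)$.

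By comparison of volumes, the ball $\|\phi\|_\infty\le w_0$ of $\mathcal P_l$ contains at least $\exp(l\dim\mathcal P_l)$ points at mutual distances at least $w_0e^{-l}$. Their responses are real and uniformly Lipschitz on $\mathcal R$. Any two of them therefore differ by at least $9\varepsilon$ at some point of a grid of spacing $\varepsilon/M$.

Suppose that all admissible rates have a description with error $\varepsilon$ and at most $N$ fields. We may assume $N\le1/\varepsilon$, since otherwise (b) holds. Each of the chosen mixtures is then within $3\varepsilon$ of some $G_N$ on $\mathcal R$. Any two of these approximants have real parts differing by at least $3\varepsilon$ at some grid point.

Choose levels $\ell$ with spacing $\varepsilon$ in $[-3,3]$, avoiding the finitely many values that these real parts take on the grid. For each grid point and each level, consider
\[
\big|\det(sA_0+\bk\cdot\mathbf A+B)\big|^2\,(\Rea G_N-\ell).
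\]
This is a real polynomial of degree at most $2N$ in the $p$ matrix entries. There are $n_p\le M\varepsilon^{-d-2}$ such polynomials, and by repeating some we may assume $n_p\ge p$. Different approximants give different sequences of signs, none of them zero.

Warren's theorem \cite{warren} states that $n_p\ge p$ real polynomials of degree at most $k$ in $p$ variables take at most $(4ekn_p/p)^p$ sequences of nonzero signs, $e$ being here the base of the logarithm. With $k=2N$ this is at most $\exp(Mlp)$. Hence $p\ge\dim\mathcal P_l/M$, which proves (b).

\subsection{Moment Contractions}

Let $L(z)=s+\Gamma_{\mathbf q}+\bk\cdot\mathbf v_{\mathbf q}$ and $\Psi(z)=L(z)^{-1}e$. Let $P_{\mathcal M}$ be the projector on $\mathcal M$. For real $s$ and real $\bk$ in the larger polydisc, $L$ is symmetric and $L\ge\frac12$. Completing the square gives
\begin{equation}
G-G_N=\min_{f\in\mathcal M}\langle\Psi-f,L(\Psi-f)\rangle\ge\tfrac12\|(1-P_{\mathcal M})\Psi\|^2 .\label{square}
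\end{equation}

The Taylor coefficients of $\Psi$ up to order $l$ are nonzero integer multiples of $e\,\theta^{j+1}\mathbf v^\beta$, with $|\beta|\le j\le l$. Their number is $\binom{l+d+1}{d+1}$. For the mixture $\phi=0$, the equivalence of norms shows that their Gram matrix is at least $e^{-Ml}$. We choose admissible rates so close to this mixture that the same holds for them.

\textit{Proof of (c).} Take $l=\lfloor n/2\rfloor$. Accuracy to order $n$ and Eq.~(\ref{square}) give $(1-P_{\mathcal M})\Psi=O(|z|^{(n+1)/2})$ for real $z$. All Taylor coefficients of $\Psi$ up to order $l$ thus lie in $\mathcal M$. They are linearly independent, which proves (c).

\textit{Proof of (d).} For a moment contraction, $|G-G_N|\le4$ in the larger polydisc. An error $\varepsilon$ and the two-constants theorem give $|G-G_N|\le M\varepsilon^\varrho$ on $\mathcal R'$. By Eq.~(\ref{square}), $\|(1-P_{\mathcal M})\Psi\|\le M\varepsilon^{\varrho/2}$ there.

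A second application of the theorem shows that the Taylor coefficients of $\Psi$ up to order $l$ lie within $e^{Ml}\varepsilon^{\varrho^2/2}$ of $\mathcal M$. If $N<\binom{l+d+1}{d+1}$, some combination of them, with a unit vector of coefficients, is orthogonal to $\mathcal M$. Its norm then equals its distance to $\mathcal M$, so that
\[
e^{-Ml}\le e^{Ml}\varepsilon^{\varrho^2/2}.
\]
This is false when $l$ is the integer part of a sufficiently small constant times $\ln(1/\varepsilon)$. Statement (d) follows.

\end{document}
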